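\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}

\title{The maximum number of disjoint pairs in set systems\\ with a forbidden intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set system on $n$ points is $t$-avoiding if no two of its members share exactly $t$ points. For fixed $t$, Gir\~ao and Snyder found the maximum number of disjoint pairs in such a system asymptotically, and conjectured that the Frankl--F\"uredi family is optimal once $n\ge n_0(t)$. We determine the maximum exactly for all large $n$ and $2\le t\le c\sqrt{n\log n}$, where $c>0$ is an absolute constant. This proves the conjecture for every $t\ge2$, and shows that for large $t$ the least possible value of $n_0(t)$ is $2t^2-5t-4$. For $t=1$ we find the maximum for every $n$. It exceeds the conjectured value by one when $n$ is large and odd.
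\end{abstract}

\section{Introduction}

For a set system $\mF\subset\mP[n]$, write $d(\mF)$ for the number of unordered pairs of distinct members of $\mF$ that are disjoint. For two set systems, write $d(\mA,\mB)$ for the number of $(A,B)\in\mA\times\mB$ with $A\cap B=\varnothing$. We call $\mF$ \emph{$t$-avoiding} if $|A\cap B|\ne t$ for all distinct $A,B\in\mF$, and \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in\mF$. A pair $(\mA,\mB)$ is \emph{$t$-cross-avoiding} if $|A\cap B|\neq t$ for all $A\in\mA$ and $B\in\mB$. Our subject is the largest value of $d(\mF)$ for a $t$-avoiding family $\mF$.

\subsection{Background}

For $t+1\le m\le n$ with $m\equiv t+1\pmod 2$, let
\[
\mK_m=\Big\{A\subset[n]:|A\cap[m]|\ge\frac{m+t+1}2\Big\},\qquad \mS=[n]^{(\le t-1)},\qquad \mF_m=\mS\cup\mK_m .
\]
Each $\mK_m$ is $(t+1)$-intersecting, so each $\mF_m$ is $t$-avoiding. Let $\mF^*(n,t)$ denote $\mF_m$ with $m$ as large as possible, that is, with $m\in\{n-1,n\}$. Katona~\cite{Katona} proved that for this $m$ no $(t+1)$-intersecting family is larger than $\mK_m$. Frankl and F\"uredi~\cite{FF} proved that no $t$-avoiding family is larger than $\mF^*(n,t)$ when $n$ is large in terms of $t$. Smaller values of $m$ appear in the Complete Intersection Theorem of Ahlswede and Khachatrian~\cite{AK} and in its weighted versions~\cite{ABEK,BE,Filmus,GW}.

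The number of disjoint pairs in a family of given size was studied by Alon and Frankl~\cite{AF}, and more recently by Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}. Gir\~ao and Snyder~\cite{GS} replaced the size constraint by a forbidden intersection, and proved the following.

\begin{thm}[\cite{GS}]\label{thm:GS}
If $1\le t\le n$ and $\mA,\mB\subset\mP[n]$ form a $t$-cross-avoiding pair, then
\[
d(\mA,\mB)\le f(n,t):=\sum_{k=0}^{t-1}\binom nk2^{n-k}.
\]
For $t\ge2$, equality holds only if one of the families is $\mP[n]$ and the other is $[n]^{(\le t-1)}$.
\end{thm}

Taking $\mA=\mB=\mF$ gives $d(\mF)\le\frac12(f(n,t)-1)$ for a $t$-avoiding family with no member of size $t$. For fixed $t$, this matches $d(\mF^*(n,t))$ up to a factor $1+o(1)$. Gir\~ao and Snyder conjectured~\cite[Conjecture 4.1]{GS} that for every $t\ge1$ there is an $n_0(t)$ such that every $t$-avoiding $\mF\subset\mP[n]$ with $n\ge n_0(t)$ satisfies
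\begin{equation}\label{eq:conj}
d(\mF)\le d(\mF^*(n,t)).
\end{equation}
We know of no earlier progress on this conjecture.

\subsection{Our Results}

Our main theorem gives the exact maximum, and it allows $t$ to grow with $n$.

\begin{thm}\label{thm:main}
There are absolute constants $c>0$ and $n_0$ such that the following holds. If $n\ge n_0$, $2\le t\le c\sqrt{n\log n}$ and $\mF\subset\mP[n]$ is $t$-avoiding, then
\[
d(\mF)\le\max_m d(\mF_m).
\]
\end{thm}

The best $m$ need not be the largest one. The range of Theorem~\ref{thm:main} is wide enough to contain the point where the largest $m$ stops being optimal, so we obtain the conjecture together with its threshold.

\begin{thm}\label{thm:threshold}
There is an absolute constant $n_1$ such that \eqref{eq:conj} holds for every $t$-avoiding $\mF\subset\mP[n]$ whenever $t\ge2$ and $n\ge\max\{n_1,2t^2\}$. If $t$ is sufficiently large, then it holds whenever $n\ge2t^2-5t-4$, and it fails for some $t$-avoiding family when $n=2t^2-5t-5$.
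\end{thm}

The case $t=1$ is different, and we solve it for every $n$. Let $K(n)$ be the largest size of a $2$-intersecting family on $n$ points. Thus $K(0)=K(1)=0$, and $K(n)=d(\mF^*(n,1))$ for $n\ge2$.

\begin{thm}\label{thm:one}
If $\mF\subset\mP[n]$ is $1$-avoiding and has exactly $j$ members of size one, then
\[
d(\mF)\le(j+1)K(n-j)+\binom{j+1}2,
\]
and this is best possible for all $0\le j\le n$. For large $n$, the maximum of $d(\mF)$ over all $1$-avoiding families is $K(n)$ if $n$ is even and $K(n)+1$ if $n$ is odd.
\end{thm}

So for $t=1$ the conjecture is false as stated, by exactly one pair, but \eqref{eq:conj} holds for every $n\ge2$ if singletons are excluded.

One difficulty is that nearly extremal families need not resemble $\mF^*(n,t)$. For $t=1$, split $[n]$ into a bounded number of large blocks, and take the sets whose trace on each block is either empty or in Katona's family on that block. This family has $(1-o(1))2^{n-1}$ disjoint pairs. Instead of a stability argument, we use a game to encode the disjoint pairs by partitions of $[n]$. We then compare the partitions that occur with those produced by a random $(t+1)$-intersecting family.

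\subsection{Organization and Notation}

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from a weighted intersection theorem. That result and Theorem~\ref{thm:threshold} are proved in Section~\ref{sec:weighted}. Section~\ref{sec:one} treats $t=1$, and Section~\ref{sec:final} lists what remains open.

We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$, and write $A^c=[n]\setminus A$. For a function $u$ on the integers, $u(\mJ)=\sum_{A\in\mJ}u(|A|)$. Logarithms are natural and implied constants are absolute. In Sections~\ref{sec:main} and~\ref{sec:weighted} we put $c=10^{-5}$ and $L=\sqrt{n\log n}$, and assume that $n$ is large and $2\le t\le cL$.

\section{Disjoint pairs in $t$-avoiding set systems}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Let
\[
w(k)=\sum_{a<t}\binom{n-k}a,
\]
so that $d(\mF_m)=d(\mS)+w(\mK_m)$. Call a set \emph{huge} if it has at least $n/2+L$ elements, and let $\mH$ be the family of huge sets. We postpone the proof of the following result to Section~\ref{sec:weighted}.

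\begin{prop}\label{prop:weighted}
There is an $m^*$ such that every $(t+1)$-intersecting $\mJ\subset\mP[n]$ satisfies $w(\mJ\cup\mH)\le W$, where $W=w(\mK_{m^*})$.
\end{prop}

Our task is to show that $d(\mF)\le d(\mS)+W$.

\subsection{A game}

The game below is a variant of the lex game of Felszeghy, R\'ath and R\'onyai~\cite{FRR}, which is closely related to order shattering~\cite{ARS}. A similar three-way recursion underlies the proof of Theorem~\ref{thm:GS} in~\cite{GS}.

Let $X$ be a set of ordered pairs of disjoint subsets of $[n]$. Fix a set $R\subset[n]$ and an ordering of $[n]$. A \emph{type} is a partition $\tau=(P,Q,T)$ of $[n]$ into three possibly empty parts, and $P$ and $Q$ are its \emph{sides}. Given a type, two players, Builder and Tester, construct disjoint sets $A$ and $B$. They deal with the points $x$ in order, as follows.
\begin{itemize}
\item If $x\in T$, Tester puts $x$ in $A$, in $B$ or in neither.
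\item If $x\in P$, Builder may put $x$ in $A$. If he does not and $x\in R$, then $x$ is \emph{offered} to Tester, who may \emph{accept} by putting it in $B$.
\item If $x\in Q$, Builder may put $x$ in $B$. If he does not and $x\notin R$, then $x$ is offered to Tester, who may accept by putting it in $A$.
\end{itemize}
The type \emph{wins} if Builder can force $(A,B)\in X$, and \emph{loses} otherwise. The rules are unchanged if $(A,P,R)$ is exchanged with $(B,Q,R^c)$.

\begin{lem}\label{lem:game}
Exactly $|X|$ types win.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $x$ be the last point, and assume by symmetry that $x\in R$. Consider a position just before $x$ is played, and call a placement of $x$ \emph{valid} if it gives a pair in $X$. If $x\in Q$, Builder wins from this position precisely when `$B$' or `neither' is valid. If $x\in P$, he wins precisely when `$A$' is valid or both other placements are. If $x\in T$, he wins precisely when all three are valid. The number of these three conditions that hold equals the number of valid placements. So the three sets of winning positions have total size $|X|$, and we apply the induction hypothesis to each of them.
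\end{proof}

Now fix a $t$-avoiding family $\mF$. We may assume that $\mS\subset\mF$, and \emph{member} will mean member of $\mF$. Put
\[
\alpha=1/100,\qquad\beta=n^{-0.01},\qquad\delta=n^{-0.1}.
\]
A member is \emph{large} if its size is at least $\alpha n$, and \emph{medium} if its size lies in $[t,\alpha n)$. Let $X$ be the set of ordered pairs of disjoint members at least one of which is large. Then
\begin{equation}\label{eq:E1}
2d(\mF)\le2d(\mS)+|X|+E_1,
\end{equation}
where $E_1=0$ if there is no medium member, and $E_1\le|[n]^{(\le\alpha n)}|^2\le2^{0.17n}$ in any case.

Choose $R$ and the ordering independently and uniformly at random, and let $\pi(\tau)$ be the probability that $\tau$ wins. Whenever a type wins, we assume that Builder follows a winning strategy, so $A$ and $B$ end up as members. Unless we say otherwise, Tester declines all offers and puts the points of $T$ in neither set. If she declines all offers, then $A\subset P\cup T$ and $B\subset Q\cup T$.

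\begin{lem}\label{lem:level}
No type with $|T|>t$ wins. The expected number $E_2$ of winning types with $|T|=t$ is zero if no member has size $t$, and is at most $2^ne^{-n/400}$ in any case.
\end{lem}

\begin{proof}
Suppose that $\tau$ wins and $Z\subset T$ has size $t$. Tester can put $Z$ in $A$ in one play and in $B$ in another. This gives two members whose intersection is $Z$, so both equal $Z$. Hence $Z$ is a member, and no member properly contains it. Since Tester can put all of $T$ in $A$, we have $T=Z$.

If she puts $T$ in $B$, then $B=T$, so $A$ is a large member contained in $P$. Fix such a member $F\subset P$, depending only on $P$. If she puts $T$ in $A$, then $A=T$ whatever else she does, so every point of $F\cap R$ is offered. Accepting exactly $t$ of them would give $|B\cap F|=t$. Thus $|F\cap R|<t$, which has probability at most $e^{-\alpha n/3}$ by Hoeffding's inequality. There are at most $\binom nt2^n=2^{n+o(n)}$ types to consider.
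\end{proof}

For $S\subset[n]$, let $\psi_R(S)$ be the maximum of $|F\cap R|$ over members $F\subset S$, and define
\[
\phi(S)=\mathbb E\,\psi_R(S),\qquad\phi^*(S)=\max\{\phi(S'):|S'\cap S|\le t\}.
\]
Both $\psi_R$ and $\phi$ are increasing in $S$. By the bounded differences inequality, for each fixed $S$,
\begin{equation}\label{eq:conc}
\mathbb P\big(|\psi_R(S)-\phi(S)|\ge\delta n\big)\le e^{-n^{0.7}}.
\end{equation}
Call $S$ \emph{strong} if $\phi(S)\ge\alpha n/2$. Every set containing a large member is strong. Call $S$ \emph{contested} if it is strong, $\phi^*(S)\ge\alpha n/4$ and $0.4n\le|S|\le0.6n-t+1$. A type is \emph{full} if $|T|=t-1$. If one side of a full type satisfies the size condition just given, then so does the other. Let
\begin{itemize}
\item $\Omega$ be the set of types with $|T|<t$ that have a strong or huge side;
\item $\Gamma\subset\Omega$ be the set of full types that have a contested side;
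\item $\Lambda=\sum_{\tau\in\Omega}(1-\pi(\tau))$ be the expected number of losing types in $\Omega$.
\end{itemize}
If a type wins, then one of its sides contains a large member. So Lemmas~\ref{lem:game} and~\ref{lem:level} give
\begin{equation}\label{eq:X}
|X|=\sum_{\tau\in\Omega}\pi(\tau)+E_2.
\end{equation}

\subsection{Types with a contested side}

Here we show that a substantial proportion of the types in $\Gamma$ lose. For a full type $\tau$, let $P_\tau$ be the set of $x\in P$ for which some member $F$ with $|F|>t$ satisfies $T+x\subset F\subset P\cup T$. Define $Q_\tau$ in the same way. These sets do not depend on $R$ or on the ordering. Everything we say about the side $Q$ has a mirror image for $P$, with $R^c$ in place of $R$.

\begin{lem}\label{lem:members}
If a full type $\tau$ wins, then there are members $A_1$ and $A_2$ such that
\[
P_\tau\cap R\subset A_1\subset P,\qquad T\subset A_2\subset P\cup T,\qquad|(P_\tau\cap R)\setminus A_2|\le t.
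\]
\end{lem}

\begin{proof}
Let Tester put $T$ in $B$ and accept the first offer of a point $x\in P_\tau$. If there were such an offer, then $B$ would meet the member witnessing $x\in P_\tau$ in exactly $T+x$, which is impossible. So Builder takes all of $P_\tau\cap R$, and we let $A_1$ be the resulting set $A$.

For $A_2$, let Tester put $T$ in $A$. If $|A_1|\le t$, the resulting set $A$ will do. Otherwise let her also accept the first $t$ offers of points of $A_1$. As $|B\cap A_1|\ne t$, there are fewer than $t$ such offers, and again $A$ will do.
\end{proof}

Given $R$ and a contested set $Q$, let $G=G(Q,R)$ be a largest set of the form $(F\cap R)\setminus Q$, where $F$ is a member with $|F\cap Q|\le t$. A full type $\tau$ with side $Q$ is \emph{regular at $Q$} if
\[
|G|\ge\phi^*(Q)-2\delta n\qquad\text{and}\qquad|G\setminus P_\tau|\le2\delta n.
\]

\begin{lem}\label{lem:regular}
Let $\tau$ be a full type whose side $Q$ is contested. The probability that $\tau$ wins and is not regular at $Q$ is at most $n^{-0.3}$.
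\end{lem}

\begin{proof}
If $S$ attains the maximum defining $\phi^*(Q)$, then $|G|\ge\psi_R(S)-t$. So by \eqref{eq:conc} the first condition fails with probability at most $e^{-n^{0.7}}$.

Now fix $R$ such that the first condition holds and the second fails. Let $F$ be the member defining $G$, and put $J=F\cap Q$ and $G_0=(G\cap P)\setminus P_\tau$. Then $|J|\le t$ and $|G_0|\ge\delta n$. Call the ordering \emph{nice} if every final segment contains at least twice as many points of $G_0$ as of $J$. If it is not nice, then for some $j\ge1$ at least $j$ of the last $3j$ points of $G_0\cup J$ lie in $J$. This has probability at most
\[
\sum_{j=1}^t\binom tj\Big(\frac{3j}{\delta n}\Big)^j=O\Big(\frac t{\delta n}\Big)=O(n^{-0.35}).
\]
It remains to show that $\tau$ loses when the ordering is nice.

Suppose that it wins. During a play, let $\Phi$ be the number of points of $F$ already in $B$ plus the number of points of $J$ still to be played. Tester puts $T$ in $A$, and accepts an offer of a point of $G_0$ exactly when $\Phi<t$. Then $\Phi\le t$ throughout. At the end $T\subset A\subset P\cup T$, so $A$ can contain a point of $G_0$ only if $|A|=t$. Hence all but at most one of the points of $G_0$ are offered.

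The final value of $\Phi$ is $|B\cap F|$. This is not $t$, so it is less than $t$. Since $|G_0|>t$, there is a moment at which $\Phi=t$. Consider the final segment that follows the last such moment. It contains $j\ge1$ points of $J$, and hence at least $2j-1\ge j$ offered points of $G_0$, all of which are accepted. So the final value of $\Phi$ is at least $t$, a contradiction.
\end{proof}

Given $R$, call a contested set $Q$ \emph{open} if $|G|\ge\phi^*(Q)-2\delta n$ and $|R\setminus(Q\cup G)|\ge\beta n$. Note that then $|G|\ge\alpha n/5$. Put $G'=Q^c\setminus G$. For open $Q$, a $(t-1)$-set $T\subset Q^c$ is \emph{critical} if
\begin{itemize}
\item[(a)] some member $A(T)$ satisfies $T\subset A(T)\subset Q^c$ and $|G\setminus A(T)|\le3\delta n$; and
\item[(b)] for at least $\beta n/2$ points $y\in G'\setminus T$, no member $F$ with $|F|>t$ satisfies $T+y\subset F\subset Q^c$.
\end{itemize}

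\begin{lem}\label{lem:critical}
Fix $R$ and an open set $Q$. If a full type $(P,Q,T)$ wins and is regular at $Q$, then $T$ is critical. The proportion $\kappa$ of $(t-1)$-subsets of $Q^c$ that are critical satisfies $\kappa\le1-\beta^2/12$. If $t\ge n^{0.4}$, then $\kappa=O(n^{-0.04})$.
\end{lem}

\begin{proof}
For the first statement, the member $A_2$ of Lemma~\ref{lem:members} gives (a). The member $A_1$ and the maximality of $G$ give $|P_\tau\cap R|\le|G|$. By regularity, at most $2\delta n$ points of $P_\tau\cap R$ lie outside $G$. Since $Q$ is open, (b) follows.

For the bounds, list $G$ as $x_1,x_2,\dots$ and $G'$ as $y_1,y_2,\dots$ in independent random orders. For $0\le j\le t-1$, let $q_j$ be the probability that
\[
T_j=\{x_1,\dots,x_{t-1-j}\}\cup\{y_1,\dots,y_j\}
\]
is critical. Then $\kappa=\sum_jh_jq_j$, where $(h_j)$ is the hypergeometric distribution of $|T\cap G'|$ for a random $T$. This distribution is unimodal. Put $h=\max_jh_j$. Both $G$ and $G'$ have at least $\beta n$ points, so conditioning on all but one point of $T$ shows that $h\le1-\beta/2$. The variance is at least a constant times $\beta t$, so also $h=O((\beta t)^{-1/2})$.

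Let $D_j$ be the event that $T_j$ is critical and $y_{j+1}$ is one of the points in (b). Then $\mathbb P(D_j)\ge\beta q_j/2$. For $j\le t-2$ we have $T_j+y_{j+1}=T_{j+1}+x_{t-1-j}$. So if $D_j$ holds, then either $T_{j+1}$ is not critical, or it is critical and $x_{t-1-j}\notin A(T_{j+1})$. The latter has probability $O(\delta)$. Thus $1-q_{j+1}\ge\beta q_j/2-O(\delta)$, and so $(1-q_j)+(1-q_{j+1})\ge\beta/3$. By unimodality,
\[
1-\kappa\ge\frac\beta6\sum_{j\le t-2}\min\{h_j,h_{j+1}\}=\frac\beta6(1-h)\ge\frac{\beta^2}{12}.
\]

Next put $\ell=\lfloor n^{0.05}\rfloor$. Let $D_j'$ be the event that $D_j$ holds and that $x_{t-j},\dots,x_{t-1-j+\ell}$ all lie in $A(T_j)$. Since $\ell\delta=o(1)$, we have $\mathbb P(D'_j)\ge\beta q_j/3$. If $0<j'-j\le\ell$ and $D'_{j'}$ holds, then $T_j+y_{j+1}\subset A(T_{j'})$, so $D_j'$ fails. Hence any $\ell$ consecutive values of $q_j$ have sum at most $3/\beta$. Split the range of $j$ into intervals of length $\ell$. By unimodality, the maxima of $h_j$ on these intervals sum to at most $1/\ell+3h$. So $\kappa\le(3/\beta)(1/\ell+3h)$, which is $O(n^{-0.04})$ when $t\ge n^{0.4}$.
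\end{proof}

\begin{lem}\label{lem:key}
We have $|\Gamma|=O(n^{0.02})\Lambda$. If $t\ge n^{0.4}$, then $\sum_{\tau\in\Gamma}\pi(\tau)=O(n^{-0.01})\Lambda$.
\end{lem}

\begin{proof}
We bound the expected number of winning types $\tau\in\Gamma$ by splitting them into three classes.

The first class consists of those $\tau$ that are not regular at some contested side, or for which $\big||S\cap R|-|S|/2\big|>\delta n$ for one of the sets $S=P_\tau,\ P\setminus P_\tau,\ Q_\tau,\ Q\setminus Q_\tau$. By Lemma~\ref{lem:regular} and Hoeffding's inequality, its expected size is $O(n^{-0.3})|\Gamma|$.

The second class consists of the remaining $\tau$ that have an open side. By Lemma~\ref{lem:critical}, for each open $Q$ there are at most $\rho$ times as many critical sets $T$ as non-critical ones. Here $\rho=O(n^{0.02})$ always, and $\rho=O(n^{-0.04})$ if $t\ge n^{0.4}$. Each non-critical $T$ gives a type in $\Gamma$ that either loses, or wins without being regular at $Q$. So the second class has expected size at most $2\rho(\Lambda+n^{-0.3}|\Gamma|)$.

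Let $\tau$ be any other winning type in $\Gamma$, with $Q$ contested, say. As $\tau$ is regular at $Q$ and $Q$ is not open, we have $|(P\setminus P_\tau)\cap R|\le\beta n+2\delta n$. Hence $|P\setminus P_\tau|\le3\beta n$. The member $A_1\subset P$ of Lemma~\ref{lem:members} now has size at least $n/6$, so $P$ is strong. Also $\phi^*(P)\ge\phi(Q)$, so $P$ is contested. The mirror argument gives $|Q\setminus Q_\tau|\le3\beta n$. Call a full type \emph{tight} if both its sides are contested and both these inequalities hold.

We claim that there are $O(\beta)|\Gamma|$ tight types. It is enough to count those with $|Q|\le|P|$. For each of the at least $n/3$ points $z\in P_\tau$, map $(\tau,z)$ to $(P-z,Q+z,T)$. This type lies in $\Gamma$, since $Q+z$ is strong and $\phi^*(Q+z)\ge\phi(P)$. Suppose that $(\tau,z)$ and $(\tau',z')$ have the same image, with $z\ne z'$. Then $z'$ lies in the side $Q$ of $\tau$. If $z'\in Q_\tau$, the members witnessing this and witnessing $z'\in P_{\tau'}$ meet in exactly $T+z'$, which is impossible. So $z'\in Q\setminus Q_\tau$, and each image has at most $3\beta n+1$ preimages. This proves the claim.

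Altogether, $\sum_{\Gamma}\pi(\tau)\le2\rho\Lambda+O(\beta)|\Gamma|$. Since $|\Gamma|\le\Lambda+\sum_\Gamma\pi(\tau)$, we obtain $\sum_\Gamma\pi(\tau)=O(\rho+\beta)\Lambda$, and both statements follow.
\end{proof}

\subsection{Comparison with an intersecting family}

\begin{lem}\label{lem:compare}
We have $|X|\le2W+E_2-\frac12n^{-0.001}\Lambda$.
\end{lem}

\begin{proof}
Let $V\subset[n]$ contain each point independently with probability $c$. Put $\xi(S)=|V\cap S|-|V\setminus S|$ and $\mM=\{S:\xi(S)>t\}$. This family is $(t+1)$-intersecting. Independently, choose $\theta$ uniformly from $[\alpha n/4,\alpha n/2]$, and let
\[
\mJ=\{S:\phi(S)\ge\theta,\text{ and either }\phi^*(S)<\theta\text{ or }S\in\mM\}.
\]
If $S,S'\in\mJ$ and $|S\cap S'|\le t$, then $\phi^*(S),\phi^*(S')\ge\theta$, so both sets lie in $\mM$, which is absurd. Thus $\mJ$ is $(t+1)$-intersecting.

For $\tau\in\Omega$, let $\gamma(\tau)$ be the probability that a side of $\tau$ lies in $\mJ\cup\mH$. Exactly $w(|Q|)$ types with $|T|<t$ have a given set $Q$ as their second side, and likewise for the first side. So Proposition~\ref{prop:weighted} gives $\sum_\Omega\gamma(\tau)\le2W$.

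If $\tau\in\Omega$ has a huge side, then $\gamma(\tau)=1$. Otherwise it has a strong side $S$ with $n/2-2L\le|S|<n/2+L$. The variable $\xi(S)$ is a sum of $n$ bounded independent variables, with mean at least $-4cL$ and variance $c(1-c)n$. Since $t\le cL$, Cram\'er's moderate deviation estimate gives $\mathbb P(S\in\mM)\ge n^{-13c}$. So $\gamma(\tau)\ge n^{-0.001}$ for all $\tau\in\Omega$. Together with \eqref{eq:X}, this yields
\[
|X|\le2W+E_2+\sum_{\tau\in\Omega}\pi(\tau)(1-\gamma(\tau))-n^{-0.001}\Lambda .
\]
It suffices to show that the sum here is $O(n^{-0.01})\Lambda$.

If $\gamma(\tau)<1$, then the strong side $S$ above satisfies $\phi^*(S)\ge\alpha n/4$, so it is contested. For each contested set $Q$ we have $\sum_{a\le t-2}\binom{n-|Q|}a=O(t/n)\binom{n-|Q|}{t-1}$. So the types that are not full contribute $O(t/n)|\Gamma|$ to the sum. Now let $\tau$ be full, with $Q$ contested, say.

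Suppose first that $\phi(P)<\phi^*(Q)-5\delta n$. If $\tau$ wins and is regular at $Q$, then Lemma~\ref{lem:members} gives
\[
\psi_R(P)\ge|P_\tau\cap R|\ge|G|-2\delta n>\phi(P)+\delta n.
\]
By \eqref{eq:conc} and Lemma~\ref{lem:regular}, we have $\pi(\tau)=O(n^{-0.3})$.

Suppose instead that $\phi(P)\ge\phi^*(Q)-5\delta n$. If neither side lies in $\mJ$, then either $\phi(P)<\theta\le\phi^*(Q)$, or neither side lies in $\mM$. The first event has probability $O(\delta)$. The second implies $-3t\le\xi(Q)\le t$, so it has probability $O(t/\sqrt n)$ by the Berry--Esseen theorem.

Hence the sum is at most
\[
O(n^{-0.3})|\Gamma|+\min\{1,O(\delta+t/\sqrt n)\}\sum_{\tau\in\Gamma}\pi(\tau).
\]
By Lemma~\ref{lem:key}, this is $O(n^{-0.08})\Lambda$ if $t<n^{0.4}$, and $O(n^{-0.01})\Lambda$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:E1} and Lemma~\ref{lem:compare}, it is enough to show that $E_1+E_2\le\frac12n^{-0.001}\Lambda$. If there is no medium member, then $E_1=E_2=0$ and we are done.

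Otherwise we find many losing types as follows. Let $Y$ be a set with $t<|Y|\le\alpha n$. A \emph{background} is a partition $(P_0,Q_0)$ of $Y^c$ with $|Q_0|=\lceil n/2+L\rceil$. A type \emph{extends} it if $P\setminus Y=P_0$ and $Q\setminus Y=Q_0$. Exactly $f(|Y|,t)$ types with $|T|<t$ extend a given background, and all of them lie in $\Omega$. If such a type wins, then its restriction to $Y$ wins the game on $Y$ for
\[
X_Y=\{(A\cap Y,B\cap Y):(A,B)\in X,\ A\subset P_0\cup Y,\ B\subset Q_0\cup Y\}.
\]
Indeed, Builder can simulate the original game, with all offers outside $Y$ declined. So if $|X_Y|<f(|Y|,t)$, then by Lemma~\ref{lem:game} some type in $\Omega$ extending the background loses, whatever $R$ and the ordering are. Let $\mA$ and $\mB$ be the families of first and second coordinates of the pairs in $X_Y$. By Theorem~\ref{thm:GS}, we have $|X_Y|<f(|Y|,t)$ provided that $(\mA,\mB)$ is $t$-cross-avoiding and neither family is $\mP(Y)$.

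Suppose that no member has size $t$, so that $E_2=0$. Let $Y$ be a medium member. For every background, $(\mA,\mB)$ is $t$-cross-avoiding and neither family contains a $t$-set. There are at least $2^{0.9n}$ backgrounds, so $\Lambda\ge2^{0.9n}$, which is more than enough.

Finally, suppose that some member $Z$ has size $t$, and let $Y=Z+x$ for some $x\notin Z$. No member contains $Y$, so neither $\mA$ nor $\mB$ is $\mP(Y)$. There are $2^{n-o(n)}$ backgrounds. If $P_0\cup Y$ contains no large member, then $\mA$ consists of traces of members that are not large, and $\mB$ of traces of large members. So $(\mA,\mB)$ is $t$-cross-avoiding, and the background has a losing extension. The same holds if $Q_0\cup Y$ contains no large member. If both sets contain large members, then $Q_0\cup Y$ is contested, because a member inside $P_0\cup Y$ meets it in at most $t$ points. Therefore $\Lambda+|\Gamma|\ge2^{n-o(n)}$. Lemma~\ref{lem:key} gives $\Lambda\ge2^{n-o(n)}$, while $E_1+E_2\le2^{0.17n}+2^ne^{-n/400}$.
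\end{proof}

\section{A weighted intersection theorem}\label{sec:weighted}

In this section we prove Proposition~\ref{prop:weighted} and Theorem~\ref{thm:threshold}. We use the generating set and pushing--pulling methods of Ahlswede and Khachatrian~\cite{AK,AKpp}, whose weighted forms were developed in~\cite{ABEK,BE,Filmus}. The pairing of complementary tails in Step~2 below is as in Gu and Wu~\cite{GW}. The new ingredients are the estimates for our weight and a perturbation that accounts for $\mH$.

Let $N\in\{n,n+1\}$ satisfy $N\equiv t\pmod2$, and put $u_N(k)=\sum_{a<t}p_a\binom{N-k}a$. If $N=n$, we take $p_a=1$. If $N=n+1$, we take $p_t=0$ and $p_a=(1-p_{a+1})/2$, so that $1/4\le p_a\le1/2$ for $a<t$. For $m<N$ let $u_m(k)=u_{m+1}(k)+u_{m+1}(k+1)$. By Pascal's rule, $u_n=w$ and
\[
u_m(k)=\sum_{a<t}p_{m,a}\binom{m-k}a\qquad\text{with all }p_{m,a}>0 .
\]
We identify a family on $[m]$ with the family of subsets of $[N]$ whose trace on $[m]$ belongs to it. The $u_m$-weight of the former equals the $u_N$-weight of the latter.

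Write $Du(k)=u(k)-u(k+1)$. Both $u_m$ and $Du_m$ are nonnegative and non-increasing. Let $\bar a_m(x)$ be the mean of $a$ under the weights $p_{m,a}\binom xa$, $0\le a<t$. It is non-decreasing in $x$ and at most $t-1$, and
\begin{equation}\label{eq:mean}
(m-k)Du_m(k)=\bar a_m(m-k)\,u_m(k).
\end{equation}
Let $m\equiv t+1\pmod 2$ with $t+3\le m\le n$, and put $k=(m+t-1)/2$ and $x=m-k=k-t+1$. Then
\[
w(\mK_m)-w(\mK_{m-2})=\binom{m-2}{k-1}u_m(k+1)-\binom{m-2}ku_m(k).
\]
This difference has the same sign as each of
\begin{equation}\label{eq:sign}
t\,u_m(k)-k\,Du_m(k)\qquad\text{and}\qquad(t-\bar a_m(x))x-(t-1)\bar a_m(x).
\end{equation}
Let $m^*$ be the largest $m$ for which it is positive.

\begin{lem}\label{lem:mstar}
The number $m^*$ exists and is at least $n-3t-1$.
\end{lem}

\begin{proof}
Take $m$ with $r=n-m\in\{3t,3t+1\}$. Then $\bar a_m(x)=\mathbb Ea$, where the pair $(a,b)$ has weight $\binom xa\binom rb2^{-b}$ on $a+b<t$. Comparing the weights of $(a,b)$ and $(a-1,b+1)$ gives $\mathbb E[a(r-b)]=2\,\mathbb E[(x-a)b]$. So $x\,\mathbb Eb\ge t\,\mathbb Ea$. As $t-\mathbb Ea>\mathbb Eb$, the second expression in \eqref{eq:sign} is positive.
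\end{proof}

Put $M=m^*+1\le N$.

\begin{lem}\label{lem:pair}
Let $u=u_M$, and let $t<k<k'$ with $k+k'=m^*+t$. Then
\[
\Delta:=t\big(u(k)+u(k')\big)-k\big(Du(k)+Du(k')\big)>0 .
\]
If $k'-k\ge2t$, then $\Delta\ge u(k)+u(k')$.
\end{lem}

\begin{proof}
Put $x=M-k=k'-t+1$ and $x'=M-k'=k-t+1$. If $k'-k\ge2t$, then $x-k\ge k-x'\ge0$. Since $Du(k)\ge Du(k')$, equation \eqref{eq:mean} gives
\[
k\big(Du(k)+Du(k')\big)\le xDu(k)+x'Du(k')\le(t-1)\big(u(k)+u(k')\big),
\]
as required.

For the other case we first check log-concavity. Let $j\le3n/4$ and $z=N-j$. The weight $p_a\binom za$ is multiplied by $O(t/n)$ when $a$ decreases by one, so $\bar a:=\bar a_N(z)\ge t-2$. Hence
\[
\frac{u_N(j+1)\,u_N(j-1)}{u_N(j)^2}\le\Big(1-\frac{\bar a}z\Big)\Big(1+\frac{\bar a}{z+2-t}\Big)\le1 .
\]
The function $u$ is the convolution of $u_N$ with a row of binomial coefficients of length $O(t)$. So $u$ is log-concave on $[0,2n/3]$, which means that $\lambda=Du/u$ is non-decreasing there.

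Now let $k'-k<2t$. Write $k=k_0-s$ and $k'=k_1+s$, where $k_0=(m^*+t-1)/2$ and $k_1=k_0+1$. Since $u_{m^*}(k_0)=u(k_0)+u(k_1)$, the definition of $m^*$ and \eqref{eq:sign} give
\[
\lambda_0:=\frac{Du(k_0)+Du(k_1)}{u(k_0)+u(k_1)}<\frac t{k_0}.
\]
We have $\lambda(k)\le\lambda(k_0)\le\lambda(k')$ and $u(k)/u(k')\ge u(k_0)/u(k_1)$. By \eqref{eq:mean} and the monotonicity of $\bar a_M$, also $\lambda(k')\le(1+s/x')\lambda(k_1)$. Using these facts and $Du(k_1)\le Du(k_0)$, we get
\[
\frac{Du(k)+Du(k')}{u(k)+u(k')}\le\frac{u(k_0)\lambda(k)+u(k_1)\lambda(k')}{u(k_0)+u(k_1)}\le\Big(1+\frac s{2x'}\Big)\lambda_0 .
\]
Since $k\le2x'$, we have $k(1+s/(2x'))\le k_0$, and so $\Delta>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
Let $k^*=\lceil n/2+4t\rceil$ and $\varepsilon=1/(2n)$. Put $v_N(k)=u_N(k)$ for $k<k^*$ and $v_N(k)=(1-\varepsilon)u_N(k)$ for $k\ge k^*$. Define $v_m$ from $v_N$ by the same recurrence as $u_m$. Then $v_m$ is positive and non-increasing, and $(1-\varepsilon)u_m\le v_m\le u_m$. Moreover $v_m(k)=u_m(k)$ when $k+N-m<k^*$. By Lemma~\ref{lem:mstar}, this holds whenever $m\ge m^*$ and $k\le(m+3t)/2$.

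We first show that $\mK_{m^*}$ maximizes $v_N$ among the $(t+1)$-intersecting families on $[N]$. Choose $m$ minimal such that some optimal family $\mJ$ is a family on $[m]$. We may assume that $\mJ$ is left-compressed. Being optimal, it is inclusion-maximal, and hence an up-set.

\medskip\noindent\emph{Step 1: $m\le m^*$.} Suppose not. Let $\mG_i$ be the family of $i$-sets $A\in\mJ$ with $m\in A$ and $A-m\notin\mJ$. Suppose that $A\in\mG_i$, $B\in\mJ$ and $|(A-m)\cap B|\le t$. Then $m\in B$ and $B-m\notin\mJ$. Also $A\cup B=[m]$, since otherwise we could compress $B$ by replacing $m$ with a point outside $A\cup B$. So $B\in\mG_j$, where $i+j=m+t+1$.

For each pair of distinct $i,j$ with this sum, label them so that $v_m(\mG_i)\ge v_m(\mG_j)$. Delete $\mG_j$, and add $A-m$ for every $A\in\mG_i$. This does not decrease the weight.

If $m+t+1=2k+2$ is even, we must also deal with $\mG_{k+1}$. Choose $y\in[m-1]$ at random. Delete the sets of $\mG_{k+1}$ that contain $y$, and add $A-m$ for each of the others. The expected gain is
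\[
\frac{|\mG_{k+1}|}{m-1}\big((k-t)u_m(k)-ku_m(k+1)\big),
\]
which is nonnegative by \eqref{eq:sign}, since $m^*<m\le n$.

The resulting family is $(t+1)$-intersecting and does not depend on the point $m$. For some choice of $y$ it is optimal, contradicting the choice of $m$.

\medskip\noindent\emph{Step 2: $\mJ=\mK_{m^*}$.} Regard $\mJ$ as a family on $[m^*]$. Let $\ell\le m^*$ be maximal such that $\mJ$ is invariant under permutations of $[\ell]$. If $\ell=m^*$, then $\mJ=\mK_{m^*}$, so suppose that $\ell<m^*$.

The \emph{tail} of a set is its intersection with $[\ell+2,m^*]$. For $1\le i\le\ell$, let $\mC_i$ be the family of tails $C$ such that the sets $I\cup C$ with $I\in[\ell]^{(i)}$ lie in $\mJ$, but the sets $I\cup\{\ell+1\}\cup C$ with $I\in[\ell]^{(i-1)}$ do not. As $C$ runs over $\mC_i$, let $\mX_i$ collect the sets of the first kind and $\mY_i$ those of the second kind. Since $\mJ$ is left-compressed, some $\mC_i$ is nonempty. We claim the following.
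\begin{quote}
$(*)$ If $Y\in\mY_i$, $B\in\mJ$ and $|Y\cap B|\le t$, then $|Y\cap B|=t$, the tails of $Y$ and $B$ are disjoint, and $B\in\mX_j$ with $i+j=\ell+t+1$.
\end{quote}
Indeed, for each $x\in[\ell]\setminus Y$, the set $Y'=Y-(\ell+1)+x$ lies in $\mJ$. This forces $x\in B$, $\ell+1\notin B$ and $|Y\cap B|=t$. The set $B-x+(\ell+1)$ meets $Y'$ in $t$ points, so it is not in $\mJ$. Thus $B\in\mX_j$ for some $j$. If the tails shared a point $z$, then $B-z+(\ell+1)\in\mJ$ would meet $Y'$ in $t$ points. So they are disjoint, and $t=(i-1)+j-\ell$. This proves $(*)$.

If $Y_1,Y_2\in\mY_i$, then $|Y_1\cap Y_2|\ge|Y_1\cap Y_2'|$, where $Y_2'\in\mX_i$ is formed as above. By $(*)$, this is at least $t$, and it exceeds $t$ unless $2i=\ell+t+1$.

Suppose that $\mC_i\neq\varnothing$ and $j=\ell+t+1-i\ne i$. Then $(\mJ\setminus\mX_j)\cup\mY_i$ is $(t+1)$-intersecting, so
\[
v_{m^*}(\mX_j)\ge v_{m^*}(\mY_i)=\frac i{j-t}\,v_{m^*}(\mX_i)>0.
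\]
The same holds with $i$ and $j$ exchanged, which gives the contradiction $ij\le(i-t)(j-t)$. So the only nonempty $\mC_i$ has $2i=\ell+t+1$.

Let $C\in\mC_i$ and $\bar C=[\ell+2,m^*]\setminus C$. By maximality of $\mJ$ and $(*)$, some tail in $\mC_i$ is contained in $\bar C$. So $I\cup\bar C\in\mJ$ for all $I\in[\ell]^{(i)}$. On the other hand, each set $I\cup\{\ell+1\}\cup\bar C$ with $I\in[\ell]^{(i-1)}$ meets some set of $\mX_i$ with tail $C$ in only $t$ points. Hence $\bar C\in\mC_i$.

Now regard $\mJ$ as a family on $[M]$. Delete each $B\in\mX_i$, keeping $B+M$, and add $Y+M$ for each $Y\in\mY_i$. By $(*)$, the new family is $(t+1)$-intersecting. Consider a pair $\{C,\bar C\}\subset\mC_i$, and put $k=i+|C|$ and $k'=i+|\bar C|$. Then $k+k'=m^*+t$ is odd, and we may assume that $t<i\le k<k'$. This pair changes the weight by a positive multiple of
\[
i\big(v_M(k+1)+v_M(k'+1)\big)-(i-t)\big(v_M(k)+v_M(k')\big).
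\]
With $u_M$ in place of $v_M$, this expression is at least the quantity $\Delta$ of Lemma~\ref{lem:pair}. If $k'-k<2t$, then $v_M=u_M$ at all four arguments. Otherwise, passing to $v_M$ costs at most $\varepsilon n(u_M(k)+u_M(k'))\le\Delta/2$. So the weight strictly increases, a contradiction.

\medskip\noindent\emph{Step 3: adding the huge sets.} Let $\mJ$ now be any $(t+1)$-intersecting family on $[n]$. We may assume that it is an up-set, and we regard it as a family on $[N]$. Let $q$ be the proportion of $k^*$-subsets of $[N]$ that are not in $\mJ$. By Lemma~\ref{lem:mstar}, $\mK_{m^*}$ contains every subset of $[N]$ of size at least $k^*$. So the inequality $v_N(\mJ)\le v_N(\mK_{m^*})$ gives
\[
w(\mJ)+\varepsilon q\binom N{k^*}u_N(k^*)\le W.
\]
Since $\mJ$ is an up-set, it misses a proportion at most $q$ of each higher layer. Therefore
\[
w(\mH\setminus\mJ)\le q\,u_N(k^*)\sum_{k\ge n/2+L}\binom Nk\le q\,u_N(k^*)\,2^Nn^{-1.9}.
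\]
As $\binom N{k^*}\ge2^Nn^{-0.6}$, we conclude that $w(\mJ\cup\mH)\le W$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
All the pairs $(n,t)$ in the statement lie in the range of Theorem~\ref{thm:main}, provided that $n_1$ (respectively $t$) is large enough. Let $m\in\{n-1,n\}$ be such that $\mF^*(n,t)=\mF_m$. Put $s=t-1$, $x=(m-s)/2$ and $\eta=s-\bar a_m(x)>0$. By \eqref{eq:sign}, the difference $w(\mK_m)-w(\mK_{m-2})$ has the sign of
\[
\sigma=x+\eta(x+s)-s^2.
\]
If $\sigma>0$, then $m^*=m$ and \eqref{eq:conj} holds. If $\sigma<0$, then $\mF_{m-2}$ violates \eqref{eq:conj}. Clearly $\sigma>0$ when $x\ge s^2$, and this covers $n\ge2t^2$.

It remains to consider large $s$ and $x=s^2+O(s)$. If $m=n$, then all $p_{m,a}$ equal $1$. If $m=n-1$, then $p_{m,s}=2$ and $p_{m,a}=3$ for $a<s$. Hence
\[
\eta=\frac{r_1+2r_1r_2+3r_1r_2r_3+\cdots}{1+r_1+r_1r_2+\cdots},\qquad r_j=\frac{s-j+1}{x-s+j},
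\]
except that $r_1$ is multiplied by $3/2$ when $m=n-1$.

If $m=n-1$, expanding gives $\eta(x+s)=\frac32s+\frac{15}4+O(1/s)$. Since $2x=n-t$, we have $\sigma>0$ for $n\ge2t^2-6t-2$.

If $m=n$, expanding gives $\eta(x+s)=s+3+O(1/s)$. So $\sigma>0$ for $x\ge s^2-s-2$, and $\sigma<0$ for $x=s^2-s-4$. At $x=s^2-s-3$ one more term is needed. There $\eta=s^{-1}+3s^{-2}+9s^{-3}+O(s^{-4})$, so $\sigma=6/s+O(s^{-2})>0$. Since $n=2x+s$, we have $\sigma>0$ for $n\ge2t^2-5t-3$ and $\sigma<0$ for $n=2t^2-5t-5$.

Finally, $n=2t^2-5t-4$ has $n+t$ even, so it belongs to the case $m=n-1$.
\end{proof}

\section{Forbidding an intersection of size $1$}\label{sec:one}

Lov\'asz~\cite{Lovasz} observed that a hypergraph in which no two edges share exactly one point is $2$-colourable. To prove Theorem~\ref{thm:one} we need a counting version of this for two families. Let $\mA,\mB\subset\mP(V)$. Call $D\subset V$ \emph{proper} if it contains no nonempty set of $\mB$ and $V\setminus D$ contains no nonempty set of $\mA$. Call $e\in V$ \emph{free} if $\{e\}\notin\mA\cup\mB$.

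\begin{lem}\label{lem:colour}
If $(\mA,\mB)$ is $1$-cross-avoiding and has $g$ free points, then there are at least $1+g/2$ proper sets.
\end{lem}

\begin{proof}
We use induction on $|V|$, the case $V=\varnothing$ being trivial. If $\{e\}\notin\mB$, then the proper sets containing $e$ correspond to the proper sets of the $1$-cross-avoiding pair
\[
\big(\{A\in\mA:e\notin A\},\ \{B-e:B\in\mB\}\big)
\]
on $V-e$. If $\{e\}\notin\mA$, the mirror statement holds for the proper sets avoiding $e$. At least one of these reductions is available for every $e$, which settles the case $g=0$.

If $g>0$, take $e$ free, so that both are available. Another free point $y$ is free in neither reduced pair only if $\{e,y\}\in\mA\cap\mB$. Two such points would give a cross-intersection equal to $\{e\}$. So the reduced pairs have at least $g-2$ free points between them, and there are at least $2+(g-2)/2$ proper sets.
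\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose first that $j=0$ and $n\ge1$. Then $|A\cap B|\ne1$ for all $A,B\in\mF$, distinct or not. This property survives closing $\mF$ under unions, so we may assume that $\mF$ is union-closed and contains $\varnothing$. For $D\subset[n]$, let $D^\circ\in\mF$ be the union of the members contained in $D$. For $e\in[n]$, put
\[
\mJ_e=\{D:D^\circ+e\in\mF\}.
\]
If $D_1,D_2\in\mJ_e$ shared at most one point, then $D_1^\circ$ and $D_2^\circ$ would be disjoint. The members $D_1^\circ+e$ and $D_2^\circ+e$ would then meet in exactly $\{e\}$. So $\mJ_e$ is $2$-intersecting, and $|\mJ_e|\le K(n)$.

Consider one of the $2d(\mF)$ ordered pairs $(A,B)\ne(\varnothing,\varnothing)$ of disjoint members. Let $\chi$ be the number of sets $D$ with $(D^c)^\circ=A$ and $D^\circ=B$. Let $g$ be the number of points $e$ for which neither $A+e$ nor $B+e$ is a member. Apply Lemma~\ref{lem:colour} on $V=(A\cup B)^c$ to the families $\{S\subset V:A\cup S\in\mF\}$ and $\{S\subset V:B\cup S\in\mF\}$. This gives $\chi\ge1+g/2$. Since $n-g\ge|A\cup B|\ge2$, we get $\chi(n-g)\ge n$.

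The product $\chi(n-g)$ counts the pairs $(D,e)$ such that $(D^c)^\circ=A$, $D^\circ=B$, and $D$ or $D^c$ lies in $\mJ_e$. Summing over $(A,B)$,
\[
2n\,d(\mF)\le2\sum_{e\in[n]}|\mJ_e|\le2nK(n).
\]
So $d(\mF)\le K(n)$, which is also trivially true for $n=0$.

For general $j$, we may assume that $\varnothing\in\mF$. The members that are not singletons form a family $\mF'$ on the other $n-j$ points, and $|\mF'|-1\le d(\mF')\le K(n-j)$. Hence
\[
d(\mF)=d(\mF')+j|\mF'|+\binom j2\le(j+1)K(n-j)+\binom{j+1}2 .
\]
Equality holds when $\mF'$ consists of $\varnothing$ and a largest $2$-intersecting family.

By Katona's theorem, $K(n)\ge2K(n-1)$, with equality exactly when $n$ is odd. So the bound for $j=1$ is $K(n)+1$ for odd $n$, and at most $K(n)$ for even $n$. For $j\ge2$ the bound is at most $\frac34K(n)+\binom{n+1}2$, which is less than $K(n)$ for large $n$.
\end{proof}

\section{Final Remarks and Open Problems}\label{sec:final}

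Theorem~\ref{thm:main} does not cover every $t$, and some restriction is needed. For instance, when $n=t+1$ the family $[n]^{(\le t)}$ has more disjoint pairs than $\mF_{t+1}$. Our proof stops at $t$ of order $\sqrt{n\log n}$ because Lemma~\ref{lem:key} saves only a power of $n$, while the family $\mM$ contains a typical set with probability $e^{-\Theta(t^2/n)}$ once $t\ge\sqrt n$. We have not been able to reach a linear range.

\begin{qn}
Is there a constant $C$ such that $d(\mF)\le\max_md(\mF_m)$ for every $t$-avoiding $\mF\subset\mP[n]$, whenever $t\ge2$ and $n\ge Ct$?
\end{qn}

We have made no attempt to optimize the absolute constants, and so the exact threshold in Theorem~\ref{thm:threshold} is established only for large $t$. It would be interesting to find the least $n_0(t)$ for small $t$, beginning with $t=2$.

\end{document}
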